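\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\cp}{\mathrm{c.p.}}
\newcommand{\lv}[1]{\overleftarrow{#1}}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\topic}[1]{\smallskip\emph{$\bullet$ #1.}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multiplicative forms on a quasi-Poisson groupoid]{The graded weak Lie $2$-algebra of a quasi-Poisson groupoid: a short proof}
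\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lang and Liu showed that the multiplicative forms on a quasi-Poisson groupoid, together with the forms on its base, make up a graded weak Lie $2$-algebra, which maps to the Lie $2$-algebra of multiplicative multivector fields. We give a short proof that treats all degrees at once. The Lie $2$-algebra comes from two elementary facts: the Lichnerowicz formula for $[P,X]$ stays true when functions are replaced by forms, and contraction preserves the relation $a''(gh)=a(g)+a'(h)$. The coherence of the morphism involves one second order term, which vanishes on multiplicative forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasi-Poisson groupoids \cite{ILX} carry a multiplicative bivector field $P$ for which $[P,P]$ is a coboundary. They present the $(+1)$-shifted Poisson structures on differentiable stacks \cite{BCLX}. The Koszul bracket of such a $P$ need not satisfy the Jacobi identity, but Chen, Lang and Liu \cite{CLL2} found that on multiplicative forms it does so up to a coherent homotopy. The aim of this note is a simpler proof of their theorem.

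We first recall what is known. On a Poisson groupoid the resulting Lie $2$-algebra is strict. This is due to Ortiz and Waldron \cite{OW} for $1$-forms and to Chen, Lang and Liu \cite{CLL1} in all degrees. In the quasi-Poisson case, \cite[Theorem 3.1]{CLL2} treats $1$-forms by expanding the axioms in the Cartan calculus, and uses results of \cite{CLL1} to show that the operations are well defined. Then \cite[Theorem 3.6]{CLL2} passes to higher degrees by the Leibniz rule, omitting the last verifications for the morphism. (All comparisons are with the arXiv version of \cite{CLL2}.) \'Alvarez and Cueca \cite{AC} later placed the case of $1$-forms in their theory of quasi LA-groupoids, of which the cotangent groupoid is an example. They obtain a Lie $2$-algebra of multiplicative sections by embedding it among the multiplicative functions on the dual quasi-Poisson groupoid. We know of no other proof in higher degrees.

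\topic{Multiplicative tensors}
Let $\G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and Lie algebroid $A=\ker s_*|_M$, with anchor $\rho$. The product $gh$ is defined when $s(g)=t(h)$. For $u\in\Gamma(A)$, the right-invariant field $\rv u$ equals $u$ along $M$ and is tangent to the $s$-fibres. The left-invariant field $\lv u$ equals $u-\rho(u)$ along $M$ and is tangent to the $t$-fibres. Both extend to algebra morphisms on $\Gamma(\wedge^\bullet A)$, given on functions by $t^*$ and $s^*$ respectively.

We use the tangent groupoid $T\G\rightrightarrows TM$ and the cotangent groupoid $T^*\G\rightrightarrows A^*$; see \cite{Mac}. A covector $\xi$ has source $u\mapsto\xi(\lv u)$ and target $u\mapsto \xi(\rv u)$. Covectors $\xi,\xi'$ at composable points $g,h$ are composable, with product $\xi''\in T^*_{gh}\G$, exactly when
\begin{equation}\label{cotangent}
\xi''(v\cdot v')=\xi(v)+\xi'(v')\qquad\text{for all composable } v\in T_g\G,\ v'\in T_h\G .
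\end{equation}
A $p$-form is a function on the groupoid $\oplus^pT\G$, and a $k$-vector field is a function on the groupoid $\oplus^kT^*\G$. The empty sum means $\G$. Such a tensor $a$ is \textbf{multiplicative} if $a(xy)=a(x)+a(y)$ for composable $x,y$. If $P$ is a multiplicative bivector field, then $P^\sharp\colon T^*\G\to T\G$, $\xi\mapsto P(\xi,\cdot)$, is a groupoid morphism \cite[\S2.2]{ILX}.

\topic{Quasi-Poisson groupoids}
The Schouten bracket is normalized in Section \ref{sec:signs}.

\begin{definition}[\cite{ILX}]\label{def:qP}
A \textbf{quasi-Poisson groupoid} $(\G,P,\Phi)$ consists of a Lie groupoid, a multiplicative bivector field $P$ and a section $\Phi\in\Gamma(\wedge^3A)$ with
\begin{equation}\label{qP}
\tfrac12[P,P]=\lv\Phi-\rv\Phi,\qquad [P,\lv\Phi]=0 .
\end{equation}
\end{definition}

Since $[P,[P,P]]=0$, the second condition is equivalent to $[P,\rv\Phi]=0$. The overall sign of $\Phi$ is a convention; see Remark \ref{rem:signs}.

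\topic{The results}
Theorem \ref{thm:main} states that
\[
\Omega^\bullet(M)[1]\xrightarrow{\ J\ }\Omega^\bullet_{\mult}(\G)[1],\qquad J\gamma=s^*\gamma-t^*\gamma,
\]
is a graded weak Lie $2$-algebra. Theorem \ref{thm:morphism} gives its morphism to multiplicative multivector fields. Together they are Theorem 3.6 of \cite{CLL2}. Restricted to $1$-forms, they are its Theorem 3.1 and Proposition 3.3. We do not treat the infinitesimal analogue in Section 5 of that paper.

\topic{The method and its sources}
Each $k$-vector field $X$ defines a $k$-ary bracket $\ell_X$ of forms. The bracket of the Lie $2$-algebra is $\ell_P$ and its homotopy map is $\ell_{\lv\Phi}$. One identity, $\delta\ell_X=\ell_{[P,X]}$, supplies both the Jacobiator and the coherence law, and it only has to be checked on functions and exact $1$-forms. One pointwise lemma, on what we call additive triples, shows that every operation lands in the right space. No result of \cite{CLL1,CLL2,AC} is used.

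The $\ell_X$ are not new. Up to signs they are the higher Koszul brackets of Khudaverdian and Voronov \cite{KV1}, which generalize \cite{Koszul} and are an odd version of the tangent lift \cite{GU}. Proposition \ref{prop:key} is a special case of the compatibility with the Schouten bracket found in \cite{KV1}, and we prove it directly. For homotopy Poisson manifolds, an $L_\infty$-morphism from forms to multivector fields is constructed in \cite{KV2}. Additive triples are a form of Weinstein's coisotropic calculus \cite{W,ILX}, written in the language of \cite{BD}. The fact that contraction preserves multiplicative tensors is \cite[Lemma 3.4]{CLL2}. What we add is that allowing three different tensors gives all the closure properties at once, together with the treatment of the second order term in Theorem \ref{thm:morphism}.

\topic{Structure of the paper}
Section \ref{sec:prelim} fixes signs and definitions. Section \ref{sec:main} proves the two basic facts and then the two theorems.

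\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Signs and derivations}\label{sec:signs}
A $p$-form or $p$-vector field $x$ has degree $\deg x=p$ and \emph{shifted degree} $|x|=p-1$. A formula in which arguments are permuted is displayed as it reads in shifted degree $0$. In general each term carries the Koszul sign of its permutation. Thus ``skew'' means $[x,y]=-(-1)^{|x||y|}[y,x]$, and the sum $\cp$ over cyclic permutations includes such signs.

Any $x$ can be brought to shifted degree $0$ by multiplying it by an auxiliary graded commuting scalar of degree $-|x|$, all operations being extended by the Koszul rule. This is the even rules principle of \cite{DM}. So whenever all arguments but one are held fixed, we take the fixed ones of shifted degree $0$, and no Koszul signs occur.

Let $N$ be a manifold and $\phi$ a morphism of graded algebras from $\Omega^\bullet(N)$ to $\Omega^\bullet(N)$ or $\X^\bullet(N)$. A \emph{$\phi$-derivation} of degree $r$ is a linear map $D$ of degree $r$ with
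\[
D(a\wedge b)=Da\wedge\phi b+(-1)^{r\deg a}\phi a\wedge Db .
\]
A skew multilinear map of shifted degree $0$ is a \emph{$\phi$-multiderivation} if it is a $\phi$-derivation in its last argument. We omit $\phi$ when it is the identity. Call functions and exact $1$-forms \emph{generators}. They generate the algebra of forms in any chart, and all our operations are local. Hence a $\phi$-derivation, and therefore a $\phi$-multiderivation, is determined by its values on generators.

Given a skew bracket on a space $\g$, an operation $\triangleright$ of $\g$ on a second space, and a skew $k$-linear map $B$ from $\g$ to the second space, put
\begin{multline}\label{delta}
\delta B(x_0,\dots,x_k)=\sum_i(-1)^i\,x_i\triangleright B(\dots,\widehat{x_i},\dots)\\
+\sum_{i<j}(-1)^{i+j}B([x_i,x_j],\dots,\widehat{x_i},\dots,\widehat{x_j},\dots).
\end{multline}
This map is skew; no Jacobi identity is assumed. If $B$ takes values in $\g$, then $\triangleright$ is the bracket. If $B$ is the bracket itself, then $\delta B(x,y,z)=2\big([x,[y,z]]+\cp\big)$.

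The Schouten bracket is the graded Lie bracket on $\X^\bullet(N)[1]$ for which $[X,\cdot]$ is a derivation of degree $|X|$ and $[V,\cdot]=\Lie_V$ for vector fields $V$. Write $X(f_1,\dots,f_k)$ for $X(df_1,\dots,df_k)$, and let a bivector field $P$ define the bracket $\{f,g\}=P(f,g)$ on the ungraded space $C^\infty(N)$. The classical Lichnerowicz formula then reads
\begin{equation}\label{Lich}
[P,X]=\delta X .
\end{equation}
Indeed, both sides are derivations in $X$, and they agree on functions and vector fields. In particular $\frac12[P,P](f,g,h)=\{f,\{g,h\}\}+\cp$

\subsection{Graded weak Lie $2$-algebras and their morphisms}

\begin{definition}[\cite{BaezCrans,CLL2}]
A \textbf{graded weak Lie $2$-algebra} $\vartheta\xrightarrow{\partial}\g$ consists of graded vector spaces with maps of degree $0$
\[
\partial\colon\vartheta\to\g,\quad [\cdot,\cdot]\colon\wedge^2\g\to\g,\quad \triangleright\colon\g\otimes\vartheta\to\vartheta,\quad [\cdot,\cdot,\cdot]_3\colon\wedge^3\g\to\vartheta,
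\]
such that, for $x,y,z\in\g$ and $u,v\in\vartheta$,
\begin{gather}
\partial(x\triangleright u)=[x,\partial u],\qquad \partial u\triangleright v+\partial v\triangleright u=0,\tag{L1}\label{L1}\\
[x,[y,z]]+\cp=\partial[x,y,z]_3,\tag{L2}\label{L2}\\
x\triangleright(y\triangleright u)-y\triangleright(x\triangleright u)-[x,y]\triangleright u=[x,y,\partial u]_3,\tag{L3}\label{L3}\\
\delta[\cdot,\cdot,\cdot]_3=0.\tag{L4}\label{L4}
\end{gather}
It is \textbf{strict} if $[\cdot,\cdot,\cdot]_3=0$.
\end{definition}

When $\vartheta$ is placed one degree lower, these are the identities of a cubic $L_\infty$-algebra on $\g\oplus\vartheta[1]$, which is how \cite{CLL2} phrases the definition.

\begin{definition}
A \textbf{morphism} from $\vartheta\xrightarrow{\partial}\g$ to a strict $\vartheta'\xrightarrow{\partial'}\g'$ consists of maps of degree $0$, namely $F\colon\g\to\g'$, $F\colon\vartheta\to\vartheta'$ and $\nu\colon\wedge^2\g\to\vartheta'$, with $F\partial=\partial'F$ and
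\begin{gather}
F[x,y]-[Fx,Fy]=\partial'\nu(x,y),\tag{M1}\label{M1}\\
F(x\triangleright u)-Fx\triangleright Fu=\nu(x,\partial u),\tag{M2}\label{M2}\\
F[x,y,z]_3=\big(Fx\triangleright\nu(y,z)-\nu([x,y],z)\big)+\cp\tag{M3}\label{M3}
\end{gather}
\end{definition}

The target of our morphism is the following known object. It is part (ii) of \cite[Theorem 3.6]{CLL2}, where it is also quoted from the literature. It is not needed for Theorem \ref{thm:main}.

\begin{proposition}[{\cite[\S2.1]{BCLX}}]\label{prop:BCLX}
For any Lie groupoid, the map
\[
T\colon\Gamma(\wedge^\bullet A)[1]\to\X^\bullet_{\mult}(\G)[1],\qquad Tu=\lv u-\rv u,
\]
is a strict graded Lie $2$-algebra, with the Schouten bracket and the action given by $\lv{X\triangleright u}=[X,\lv u]$.
\end{proposition}

\section{Brackets of multiplicative forms}\label{sec:main}

\subsection{The brackets defined by multivector fields}
Let $N$ be a manifold and $k\geqslant1$. For $X=X_1\wedge\dots\wedge X_k$ and forms $\alpha_j$, put
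\begin{equation}\label{c}
c_X(\alpha_1,\dots,\alpha_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\,\iota_{X_{\sigma(1)}}\alpha_1\wedge\dots\wedge\iota_{X_{\sigma(k)}}\alpha_k .
\end{equation}
This is tensorial and alternating in the $X_i$, so it is defined for every $X\in\X^k(N)$. Set
\begin{multline}\label{ell}
\ell_X(\alpha_1,\dots,\alpha_k)=d\,c_X(\alpha_1,\dots,\alpha_k)\\
+\sum_{j=1}^k(-1)^{|\alpha_1|+\dots+|\alpha_{j-1}|}\,c_X(\alpha_1,\dots,d\alpha_j,\dots,\alpha_k).
\end{multline}
The operation $\ell_X$ has shifted degree $0$.

\begin{lemma}\label{lem:ell}
The map $\ell_X$ is a multiderivation. If each $\alpha_j$ is either a function $f_j$ or its differential $df_j$, then
\[
\ell_X(\alpha_1,\dots,\alpha_k)=
\begin{cases}
d\big(X(f_1,\dots,f_k)\big)&\text{if no $\alpha_j$ is a function,}\\
X(f_1,\dots,f_k)&\text{if exactly one is,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
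Since $\deg\iota_V\alpha=|\alpha|$, the map $c_X$ is skew. So is $\ell_X$, because the sum in \eqref{ell} is $c_X$ composed with the differential of the $k$-th tensor power of $\Omega^\bullet(N)[1]$.

By Cartan's formula, $\ell_X$ arises from \eqref{c} by replacing one contraction at a time by a Lie derivative, with the sign in \eqref{ell}. As an operator on $\alpha_k$ it is therefore a sum of terms $\omega\wedge\iota_V$ and $\omega\wedge\Lie_V$, and these are derivations.

Finally, $\ell_X(df_1,\dots,df_{k-1},\cdot)=d\iota_V+\iota_Vd$ with $V=X(df_1,\dots,df_{k-1},\cdot)$. Together with skewness this gives the first two values. In the third case the result has negative degree.
\end{proof}

Fix any bivector field $P$ on $N$ and write $[\alpha,\beta]_P=\ell_P(\alpha,\beta)$. On $1$-forms,
\[
[\alpha,\beta]_P=d\big(P(\alpha,\beta)\big)+\iota_{P^\sharp\alpha}d\beta-\iota_{P^\sharp\beta}d\alpha .
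\]
So $\ell_P$ is the usual Koszul bracket, extended to all forms by the Leibniz rule. We use it to define $\delta$ on multilinear operations on forms.

\begin{proposition}\label{prop:key}
For every $X\in\X^k(N)$ we have $\delta\ell_X=\ell_{[P,X]}$. In particular,
\begin{equation}\label{Jac}
[\alpha,[\beta,\gamma]_P]_P+\cp=\ell_{\frac12[P,P]}(\alpha,\beta,\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\alpha_0,\dots,\alpha_{k-1}$ and view $\delta\ell_X$ as an operator on $\alpha_k$. For $i<k$, the terms of \eqref{delta} indexed by $i$ and by $(i,k)$ add up to $(-1)^i$ times the commutator of the derivations $[\alpha_i,\cdot]_P$ and $\ell_X(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_{k-1},\cdot)$. Every other term is itself a derivation. So both sides are multiderivations, and we may take each $\alpha_i$ to be $f_i$ or $df_i$.

If two of the $\alpha_i$ are functions, both sides have negative degree. Otherwise no Koszul signs occur. Lemma \ref{lem:ell}, applied twice in each term, shows that the left side is $\delta X(f_0,\dots,f_k)$ if one $\alpha_i$ is a function, and the differential of this if none is. By \eqref{Lich} and Lemma \ref{lem:ell}, so is the right side. The case $X=P$ is \eqref{Jac}.
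\end{proof}

\subsection{Additive triples}
Call a triple $(a,a',a'')$ of functions on a groupoid \textbf{additive} if
\[
a''(xy)=a(x)+a'(y)\qquad\text{for all composable }x,y .
\]
Let $w$ denote a function on the objects. Then:
\begin{itemize}
\item[(a)] $(a,a,a)$ is additive if and only if $a$ is multiplicative;
\item[(b)] $(0,s^*w,s^*w)$ and $(t^*w,0,t^*w)$ are additive;
\item[(c)] $(a,a',0)$ is additive if and only if $(a,a')=(s^*w,-t^*w)$ for some $w$.
\end{itemize}
For ``only if'' in (c), take $x$ or $y$ to be a unit; then $w$ is the restriction of $a$ to the units.

We apply this to $\oplus^pT\G$ and $\oplus^kT^*\G$. For $p$-forms, $w$ is a $p$-form on $M$. For $k$-vector fields, $w$ is a section of $\wedge^kA$, and its pullbacks by source and target are $\lv w$ and $\rv w$.

\begin{lemma}\label{lem:triples}
Let $(X,X',X'')$ be an additive triple of $k$-vector fields on $\G$, and let $(\alpha_j,\alpha_j',\alpha_j'')$, $1\leqslant j\leqslant k$, be additive triples of forms. Then
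\[
\big(c_X(\alpha_1,\dots,\alpha_k),\ c_{X'}(\alpha'_1,\dots,\alpha'_k),\ c_{X''}(\alpha''_1,\dots,\alpha''_k)\big)
\]
is additive. The same holds with $\ell$ in place of $c$.
\end{lemma}

\begin{proof}
If some $\alpha_j$ is a function, the three contractions vanish. Otherwise, the value of $c_X(\alpha_1,\dots,\alpha_k)$ on a list of tangent vectors is a signed sum of terms
\[
X\big(\alpha_1(\cdot,\mathbf v_1),\dots,\alpha_k(\cdot,\mathbf v_k)\big),
\]
one for each shuffle of the list into blocks $\mathbf v_j$ of length $|\alpha_j|$. For composable blocks $\mathbf v_j,\mathbf v_j'$, the additivity of $(\alpha_j,\alpha'_j,\alpha''_j)$ and \eqref{cotangent} say that
\[
\alpha''_j(\cdot,\mathbf v_j\cdot\mathbf v'_j)=\alpha_j(\cdot,\mathbf v_j)\cdot\alpha'_j(\cdot,\mathbf v'_j)\qquad\text{in }T^*\G .
\]
Since $(X,X',X'')$ is additive, each term is additive.

For forms, additivity means $m^*\alpha''=\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha'$, where $m$ is the multiplication. It is therefore preserved by $d$, and the claim for $\ell$ follows from \eqref{ell}.
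\end{proof}

\subsection{The graded weak Lie $2$-algebra}

\begin{theorem}\label{thm:main}
Let $(\G,P,\Phi)$ be a quasi-Poisson groupoid. Then
\[
\Omega^\bullet(M)[1]\xrightarrow{\ J\ }\Omega^\bullet_{\mult}(\G)[1],\qquad J\gamma=s^*\gamma-t^*\gamma,
\]
is a graded weak Lie $2$-algebra. Its bracket is $[\cdot,\cdot]_P$, and its action and homotopy map are determined by
\[
s^*(\Theta\triangleright\gamma)=[\Theta,s^*\gamma]_P,\qquad
s^*[\Theta_1,\Theta_2,\Theta_3]_3=\ell_{\lv\Phi}(\Theta_1,\Theta_2,\Theta_3).
\]
\end{theorem}

\begin{proof}
We first show that the operations are defined. The form $J\gamma$ is multiplicative because $(J\gamma,J\gamma,J\gamma)$ is a signed sum of the three triples in (b) and (c). We now apply Lemma \ref{lem:triples} four times, letting a multiplicative form $\Theta$ stand for the triple $(\Theta,\Theta,\Theta)$.
\begin{itemize}
\item Take $(P,P,P)$ with $\Theta_1$ and $\Theta_2$. By (a), $[\Theta_1,\Theta_2]_P$ is multiplicative.
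\item Take $(P,P,P)$ with $\Theta$ and $(s^*\gamma,-t^*\gamma,0)$. By (c), there is a form $\Theta\triangleright\gamma$ on $M$ with
\begin{equation}\label{action}
[\Theta,s^*\gamma]_P=s^*(\Theta\triangleright\gamma),\qquad[\Theta,t^*\gamma]_P=t^*(\Theta\triangleright\gamma).
\end{equation}
\item Take $(P,P,P)$ with $(t^*\gamma,0,t^*\gamma)$ and $(0,s^*\gamma',s^*\gamma')$. The first two entries of the resulting triple vanish, hence so does the third:
\begin{equation}\label{commute}
[t^*\gamma,s^*\gamma']_P=0 .
\end{equation}
\item Take $(\lv\Phi,-\rv\Phi,0)$ with $\Theta_1,\Theta_2,\Theta_3$. By (c), there is a form $[\Theta_1,\Theta_2,\Theta_3]_3$ on $M$ with
\begin{equation}\label{homotopy}
\begin{aligned}
\ell_{\lv\Phi}(\Theta_1,\Theta_2,\Theta_3)&=s^*[\Theta_1,\Theta_2,\Theta_3]_3,\\
\ell_{\rv\Phi}(\Theta_1,\Theta_2,\Theta_3)&=t^*[\Theta_1,\Theta_2,\Theta_3]_3 .
\end{aligned}
\end{equation}
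\end{itemize}
Since $s^*$ is injective, these forms are unique, the homotopy map is skew, and identities on $M$ may be checked after applying $s^*$. We turn to the axioms.
\begin{itemize}
\item \eqref{L1}. By \eqref{action}, $J(\Theta\triangleright\gamma)=[\Theta,J\gamma]_P$. By \eqref{commute}, $s^*(J\gamma\triangleright\gamma')=[s^*\gamma,s^*\gamma']_P$, which is skew.
\item \eqref{L2}. By \eqref{Jac} and \eqref{qP}, the Jacobiator of $[\cdot,\cdot]_P$ is $\ell_{\lv\Phi}-\ell_{\rv\Phi}$. On multiplicative forms this is $J[\cdot,\cdot,\cdot]_3$, by \eqref{homotopy}.
\item \eqref{L3}. After applying $s^*$, the left side is the Jacobiator of $(\Theta_1,\Theta_2,s^*\gamma)$. As $\rv\Phi$ is tangent to the $s$-fibres and $\lv\Phi$ to the $t$-fibres, we have $\ell_{\rv\Phi}(\cdot,\cdot,s^*\gamma)=0$ and $\ell_{\lv\Phi}(\cdot,\cdot,t^*\gamma)=0$. So this Jacobiator equals $\ell_{\lv\Phi}(\Theta_1,\Theta_2,J\gamma)=s^*[\Theta_1,\Theta_2,J\gamma]_3$.
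\item \eqref{L4}. On multiplicative forms, \eqref{action}, \eqref{homotopy} and Proposition \ref{prop:key} give
\[
s^*\circ\delta[\cdot,\cdot,\cdot]_3=\delta\ell_{\lv\Phi}=\ell_{[P,\lv\Phi]}=0.\qedhere
\]
\end{itemize}
\end{proof}

All the operations preserve shifted degree $0$. Writing out \eqref{ell} on $1$-forms, we obtain \cite[Theorem 3.1]{CLL2}.

\begin{corollary}\label{cor:one}
The complex $\Omega^1(M)\xrightarrow{J}\Omega^1_{\mult}(\G)$ is a weak Lie $2$-algebra, with the bracket and action above and with
\[
s^*[\Theta_1,\Theta_2,\Theta_3]_3=d\big(\lv\Phi(\Theta_1,\Theta_2,\Theta_3)\big)+\big(\iota_{\lv\Phi(\Theta_1,\Theta_2,\cdot)}d\Theta_3+\cp\big).
\]
\end{corollary}

\subsection{The morphism to multivector fields}
For a bivector field $P$ on a manifold $N$, let $\phi=\wedge^\bullet P^\sharp\colon\Omega^\bullet(N)\to\X^\bullet(N)$. For a trivector field $Y=Y_1\wedge Y_2\wedge Y_3$ put
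\begin{equation}\label{n}
n_Y(\alpha,\beta)=\sum_{\sigma\in S_3}\sgn(\sigma)\,Y_{\sigma(3)}\wedge\phi\big(\iota_{Y_{\sigma(1)}}\alpha\wedge\iota_{Y_{\sigma(2)}}\beta\big),
\end{equation}
and extend linearly in $Y$. This is a $\phi$-multiderivation. It equals $Y(\alpha,\beta,\cdot)$ on $1$-forms and vanishes if an argument is a function. The next formula is classical for $1$-forms \cite{KSM}, and its extension is also used in \cite{CLL2}.

\begin{lemma}\label{lem:anchor}
We have $[\phi\alpha,\phi\beta]-\phi[\alpha,\beta]_P=n_{\frac12[P,P]}(\alpha,\beta)$.
\end{lemma}

\begin{proof}
All three terms are $\phi$-multiderivations. On $(df,dg)$, both sides are the vector field $h\mapsto\{f,\{g,h\}\}+\cp$ On $(df,g)$ and on $(f,g)$, both sides vanish.
\end{proof}

Return to $(\G,P,\Phi)$, and split $T\G|_M=TM\oplus A$. Let $p$ be the $TM\otimes A$ component of $P|_M$. Thus for $\gamma\in\Omega^1(M)$, the section $p^\sharp\gamma$ is the $A$-component of $P^\sharp s^*\gamma|_M$. We also write $p^\sharp$ for the induced algebra morphism $\Omega^\bullet(M)\to\Gamma(\wedge^\bullet A)$. The \emph{leading term} $\theta$ of a multiplicative form $\Theta$ is defined by $\theta(u)=(\iota_u\Theta)|_{TM}$ for $u\in\Gamma(A)$. For $\Phi=u_1\wedge u_2\wedge u_3$ set
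\begin{equation}\label{nu}
\nu(\Theta_1,\Theta_2)=-\sum_{\sigma\in S_3}\sgn(\sigma)\,u_{\sigma(3)}\wedge p^\sharp\big(\theta_1(u_{\sigma(1)})\wedge\theta_2(u_{\sigma(2)})\big),
\end{equation}
and extend linearly in $\Phi$. On $1$-forms, $\nu(\Theta_1,\Theta_2)=-\Phi(\theta_1,\theta_2,\cdot)$.

\begin{theorem}\label{thm:morphism}
The triple $(\phi,p^\sharp,\nu)$ is a morphism from the graded weak Lie $2$-algebra of Theorem \ref{thm:main} to that of Proposition \ref{prop:BCLX}:
\[
\xymatrix{
\Omega^\bullet(M)[1]\ar[d]_{J}\ar[rr]^{p^\sharp}&&\Gamma(\wedge^\bullet A)[1]\ar[d]^{T}\\
\Omega^\bullet_{\mult}(\G)[1]\ar[rr]_{\phi}\ar@{.>}[rru]^{\nu}&&\X^\bullet_{\mult}(\G)[1].}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the chain map.}
For a $q$-form $\alpha$ we have $(\phi\alpha)(\xi_1,\dots,\xi_q)=(-1)^q\alpha(P^\sharp\xi_1,\dots,P^\sharp\xi_q)$. Since $P^\sharp$ is a groupoid morphism, $\phi$ preserves additive triples. By (a), it preserves multiplicativity. By (c), $\phi s^*\gamma=\lv w$ and $\phi t^*\gamma=\rv w$ for some $w\in\Gamma(\wedge^\bullet A)$. Restricting the first equation to $M$ and projecting to $\wedge^\bullet A$ gives $w=p^\sharp\gamma$. Thus
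\begin{equation}\label{phis}
\phi s^*\gamma=\lv{p^\sharp\gamma},\qquad\phi t^*\gamma=\rv{p^\sharp\gamma},\qquad \phi J=Tp^\sharp .
\end{equation}
Next, apply Lemma \ref{lem:triples} to $(\lv u,-\rv u,0)$ and $\Theta$, for $u\in\Gamma(A)$. By (c),
\begin{equation}\label{leading}
\iota_{\lv u}\Theta=s^*\theta(u),\qquad\iota_{\rv u}\Theta=t^*\theta(u).
\end{equation}
Substituting \eqref{leading} and \eqref{phis} in \eqref{n}, we find
\begin{equation}\label{nnu}
n_{\lv\Phi}(\Theta_1,\Theta_2)=-\lv{\nu(\Theta_1,\Theta_2)},\qquad n_{\rv\Phi}(\Theta_1,\Theta_2)=-\rv{\nu(\Theta_1,\Theta_2)} .
\end{equation}

\emph{Step 2: conditions \eqref{M1} and \eqref{M2}.}
By Lemma \ref{lem:anchor} and \eqref{qP},
\begin{equation}\label{defect}
\phi[\alpha,\beta]_P-[\phi\alpha,\phi\beta]=n_{\rv\Phi}(\alpha,\beta)-n_{\lv\Phi}(\alpha,\beta).
\end{equation}
On $(\Theta_1,\Theta_2)$ this is \eqref{M1}. On $(\Theta,s^*\gamma)$, the left side is the left-invariant extension of $p^\sharp(\Theta\triangleright\gamma)-\phi\Theta\triangleright p^\sharp\gamma$. Since $n_{\rv\Phi}(\cdot,s^*\gamma)=0$ and $n_{\lv\Phi}(\cdot,t^*\gamma)=0$, the right side is $-n_{\lv\Phi}(\Theta,J\gamma)=\lv{\nu(\Theta,J\gamma)}$. This is \eqref{M2}.

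\emph{Step 3: condition \eqref{M3} on generators.}
Put $Y=\lv\Phi$. For arbitrary forms on $\G$, define the skew map
\[
E(\alpha,\beta,\gamma)=\phi\,\ell_Y(\alpha,\beta,\gamma)+\Big([\phi\alpha,n_Y(\beta,\gamma)]-n_Y([\alpha,\beta]_P,\gamma)+\cp\Big).
\]
By \eqref{phis} and \eqref{nnu}, condition \eqref{M3} says that $E$ vanishes on multiplicative forms.

It does vanish on generators. The vector field $E(df,dg,dh)$ sends a function $e$ to
\begin{multline*}
\{Y(f,g,h),e\}+\Big(\{f,Y(g,h,e)\}-Y(g,h,\{f,e\})-Y(\{f,g\},h,e)+\cp\Big)\\
=\delta Y(f,g,h,e)=[P,Y](f,g,h,e)=0,
\end{multline*}
where $\cp$ refers to $f,g,h$. Next,
\[
E(df,dg,h)=Y(f,g,h)+[h,Y(df,dg,\cdot)]=0 .
\]
If two arguments are functions, the value has negative degree.

\emph{Step 4: the second order term.}
We cannot conclude at once, because $E$ need not be a $\phi$-multiderivation. Fix $\alpha,\beta$ of shifted degree $0$, write wedge products by juxtaposition, and put
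\[
\ad_\alpha=[\alpha,\cdot]_P,\quad \ad_{\phi\alpha}=[\phi\alpha,\cdot],\quad D_\alpha=n_{\lv\Phi}(\alpha,\cdot),\quad D'_\alpha=n_{\rv\Phi}(\alpha,\cdot).
\]
The first two are derivations and the last two are $\phi$-derivations, all of degree $0$. Up to terms that are $\phi$-derivations,
\[
E(\alpha,\beta,\cdot)=S_{\alpha\beta}-S_{\beta\alpha},\qquad\text{where}\quad S_{\alpha\beta}=\ad_{\phi\alpha}D_\beta-D_\beta\ad_\alpha .
\]

Define the \emph{defect} of an operator $S$ to be $S(ab)-Sa\,\phi b-\phi a\,Sb$, and consider the symmetric product $(D*D')(a,b)=Da\,D'b+D'a\,Db$. By the Leibniz rule and \eqref{defect}, the defect of $S_{\alpha\beta}$ is
\[
D_\beta*(\ad_{\phi\alpha}\phi-\phi\ad_\alpha)=D_\beta*(D_\alpha-D'_\alpha).
\]
Hence $E(\alpha,\beta,\cdot)$ has defect $D_\alpha*D'_\beta-D_\beta*D'_\alpha$.

By \eqref{n}, we can write locally $D_\alpha=\sum_iW_i\,\phi\,\iota_{\lv{u_i}}$ and $D'_\beta=\sum_jW'_j\,\phi\,\iota_{\rv{v_j}}$, with $u_i,v_j\in\Gamma(A)$ and odd coefficients $W_i,W'_j$. Set
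\[
Q_{\alpha\beta}=\sum_{i,j}W_iW'_j\,\phi\,\iota_{\rv{v_j}}\iota_{\lv{u_i}} .
\]
For any vector fields $U,V$,
\[
\iota_V\iota_U(ab)-(\iota_V\iota_Ua)\,b-a\,(\iota_V\iota_Ub)=(-1)^{\deg a}(\iota_Va\,\iota_Ub-\iota_Ua\,\iota_Vb).
\]
As the coefficients are odd, it follows that $Q_{\alpha\beta}$ has defect $D_\alpha*D'_\beta$. Therefore
\begin{equation}\label{corrected}
E(\alpha,\beta,\cdot)-Q_{\alpha\beta}+Q_{\beta\alpha}\quad\text{is a $\phi$-derivation.}
\end{equation}

The operators $Q$ kill generators, for reasons of degree. They also kill multiplicative forms, since \eqref{leading} gives $\iota_{\rv v}\iota_{\lv u}\Theta=\iota_{\rv v}s^*\theta(u)=0$. So if $E(\alpha,\beta,\cdot)$ kills generators, then the $\phi$-derivation \eqref{corrected} is zero, and $E(\alpha,\beta,\cdot)$ kills multiplicative forms. This holds for arbitrary homogeneous $\alpha,\beta$. Starting from Step 3 and using that $E$ is skew, we replace the three generators by multiplicative forms one at a time. This proves \eqref{M3}.
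\end{proof}

\begin{remark}\label{rem:signs}
In \cite{CLL2} the first equation of \eqref{qP} reads $\frac12[P,P]=\rv\Phi-\lv\Phi$. One passes between the two versions either by $\Phi\mapsto-\Phi$ or by the opposite normalization of $[P,P]$. That normalization is in force in Theorem 3.1 and Proposition 3.3 there, whose formulas are literally ours.

Theorem 3.6 there is written with contractions that remove factors from the right. This changes the sign of \eqref{c} for a trivector, and likewise that of \eqref{nu}, so its formulas are ours under $\Phi\mapsto-\Phi$. It does not display Koszul signs. Those in \eqref{ell} are forced by the Leibniz rule imposed in its proof, since a multiderivation of shifted degree $0$ is determined by its values on $1$-forms.
\end{remark}

\end{document}
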